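\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hi}{\mathsf H}\newcommand{\fa}{\mathfrak a}
\newcommand{\al}{\alpha}\newcommand{\ve}{\varepsilon}\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

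\title{A short proof of local wellposedness for the free boundary Euler
equations with cusps and corners of nonconstant angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C\'ordoba, Enciso and Grubic on free
boundary Euler flows whose interface has a cusp, or a corner whose angle
changes in time. One argument covers both cases, and it also gives uniqueness
and continuous dependence on the data.
\end{abstract}

\tableofcontents

\section{Introduction}

A planar drop of ideal fluid, moving irrotationally without gravity or surface
tension, is described by a domain $\Omega(t)$ with boundary
$\Gamma(t)=\{z(\al,t)\}$, a velocity $v$ and a pressure $P$ such that
\begin{subequations}\label{euler}
\begin{align}
\pa_tv+(v\cdot\nabla)v=-\nabla P,\qquad \nabla\cdot v=\nabla^\perp\cdot v=0
&\quad\text{in }\Omega(t),\\
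z_t=v,\qquad P=0&\quad\text{on }\Gamma(t).
\end{align}
\end{subequations}

For smooth interfaces, the local theory of water waves goes back to
Nalimov~\cite{Na} for small data and to Wu~\cite{W1} for arbitrary data; see
\cite{ABZ} for rougher interfaces. It relies on a positive lower bound for the
Rayleigh--Taylor coefficient $\sigma=-\pa_nP$, and this bound fails at an acute
corner or an outward cusp. Kinsey and Wu~\cite{KW} and Wu~\cite{W2} developed a
theory that tolerates such points, and Agrawal~\cite{Ag} showed that the corners
in their class keep their angle. C\'ordoba, Enciso and Grubic~\cite{CEG} found
a different class of symmetric solutions, with corners or cusps, in which the
angle does change. Their sequel~\cite{CEG2} removes the symmetry in the case of
corners. We know of no other proofs of these results.

Our purpose is to give a short proof of the main theorem of~\cite{CEG}. The
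original argument evolves the vorticity density $\omega$ on the interface. It
inverts operators that involve both sides of $\Gamma$, expands the
Birkhoff--Rott integral and two of its time derivatives at the tip, and
regularizes the equations twice. We replace these steps by three observations.

First, in the variable $\log z$ the drop is a half-strip, and the weighted
spaces become Sobolev spaces on the line. The only new feature of the Cauchy
integral is the interaction between the two sides of the strip. Up to a
Hilbert--Schmidt error, this is a positive operator $EE^*$. Positivity makes
every boundary value problem we need Fredholm, for corners and cusps alike.

Second, once a linear flow is subtracted, the velocity gradient decays at the
tip faster than the width of the strip. The pressure is therefore an explicit
quadratic polynomial plus a negligible term, and the size of $\sigma$ can be
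read off. Its time derivative need not be computed, because $\sigma$ is a smooth
function of the unknowns.

Third, $\omega$ is not needed to construct the flow. The equations reduce to a
symmetrizable $2\times2$ system on the line, which we solve with Friedrichs
mollifiers. We recover $\omega$ at the end from one linear problem.

Informally, the result is as follows. The precise versions are
Theorems~\ref{T.main} and~\ref{T.vort}.

\begin{theorem}
Under a degenerate Rayleigh--Taylor condition, the system \eqref{euler} is
locally well posed in the weighted Sobolev classes of \cite{CEG}, which contain
interfaces with corners and with cusps. The angle of a corner is strictly
monotone in time.
\end{theorem}

\begin{remark}\label{R.half}
Our statement differs from the printed ones, \cite[Theorems 4.1 and 5.2]{CEG},
in one respect. The energy of \cite{CEG} controls $k+1$ derivatives of the
tangent angle, $k+\frac12$ derivatives of the stretching rate (called
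$\varphi_s$ there), and $k+1$ derivatives of $\omega$. We prove the theorem in
this energy class. The printed statements also give $\omega$ the order
$k+\frac32$. We do not claim this extra half derivative, and
Proposition~\ref{P.half} shows that the flow does not propagate it. All the data
allowed in~\cite{CEG} are covered; see also Remark~\ref{R.printed}.
\end{remark}

Much of what we use is borrowed. The function spaces, the unknowns and the form
of the energy come from~\cite{CEG}, which adapts them from~\cite{AM,CCG}.
Working only with the interior holomorphic velocity is the approach
of~\cite{W1,KW} and, for non-rigid corners, of~\cite{CEG2}. The equations
\eqref{ode} for the tip appear in~\cite{CEG2} for corners, and are those of the
classical exact flows with linear velocity~\cite{LH}. The logarithmic variable
is Kondrat'ev's~\cite{Ko}, and boundary integral equations on cusps were studied
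by Maz'ya and Soloviev~\cite{MS}. The continuity argument follows Kato~\cite{Ka}
and Bona and Smith~\cite{BS}. No result of \cite{CEG,CEG2,MS} is used in our
proofs.

Section~\ref{S.pre} sets up the problem. Section~\ref{S.sing} studies the Cauchy
integral and states the invertibility results, which are proved in
Section~\ref{S.inv}. We construct the flow in Section~\ref{S.exist} and pass to
the formulation of~\cite{CEG} in Section~\ref{S.vort}. The Appendix contains a
commutator estimate and the proposition mentioned in Remark~\ref{R.half}.

\section{Preliminaries}\label{S.pre}

In \cite{CEG} the fluid fills two drops $\Omega$ and $-\Omega$, symmetric about
the real axis, which touch at their common tip $0$. They do not interact, so
until Section~\ref{S.vort} we consider only $\Omega$. We parametrize
$\Gamma\setminus\{0\}$ counterclockwise by $\al\in\R$ and write
\[
m=\frac1{\cosh\al},\qquad z=me^w=e^\zeta,\qquad z_\al=me^{\ell+i\theta},
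\qquad\kappa=\theta_\al .
\]
Let $Jf(\al)=f(-\al)$. We call $f$ \emph{symmetric} if $Jf=\bar f$.

\subsection{Weighted Sobolev spaces}

We always assume that we are in one of the two cases
\begin{equation}\label{cases}
\text{corner: }\ \mu=0,\ \ 0<\lambda<1;\qquad\qquad
\text{cusp: }\ 0<\mu\le1,\ \ \tfrac\mu2<\lambda<\mu .
\end{equation}
Set $\ve=m^\mu$ and $\rho=\lambda+\frac\mu2$. In both cases $\mu<\rho<2\lambda$.

Let $H^r=H^r(\R)$, with norm $\|\cdot\|_r$, and $\Lambda=(1-\pa_\al^2)^{1/2}$.
Let $\Hi$ be the Hilbert transform and $\Pi=\frac12(1+i\Hi)$ the projection on
positive frequencies. For $s>1$, the space
$\cM^s=\mathbb C+\mathbb C\tanh+H^s$ is a Banach algebra of multipliers of
$H^r$, $|r|\le s$. Its elements are H\"older continuous with an exponent
$\vartheta\in(\frac12,1)$. The following estimate, of Kato--Ponce type, is
proved in the Appendix.

\begin{lemma}\label{L.comm}
Let $r,d\ge0$ and $r+d\le s$. Let $M$ be a Fourier multiplier with
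$|M(\xi)|\lesssim\langle\xi\rangle^d$, and with
$|M'(\xi)|\lesssim\langle\xi\rangle^{d-1}$ for $|\xi|\ge1$. Then
$\|[M,A]f\|_r\lesssim\|A\|_{\cM^s}\|f\|_{r+d-1/2}$.
\end{lemma}

Let $\cZ^s$ be the real Banach algebra of symmetric functions
\[
w=c+i\nu\tanh\al+m^\lambda g,\qquad c,\nu\in\R,\quad g\in H^{s+1},\qquad
\text{with }\ \Im w\in\ve L^\infty .
\]
It contains the symmetric elements of $m^\rho H^{s+1}$. We call $w\in\cZ^s$
\emph{admissible} if $\Im w>0$ for $\al>0$, $\sup\Im w<\pi$, and
\begin{equation}\label{chord}
|\zeta(\al)-\zeta(\beta)|\gtrsim\min\{|\al-\beta|,\ |\al+\beta|+\ve(\al)\}.
\end{equation}
As $\Re\zeta$ is even and $\zeta'\to\mp1$ at $\pm\infty$, \eqref{chord} says that
$\zeta$ is an embedded curve and that $\Im w\sim\ve$ on $(1,\infty)$. Thus
$\Omega$ has a corner of opening $2\nu>0$ if $\mu=0$. If $\mu>0$, then $\nu=0$
and $\Omega$ has a cusp of width $\sim|z|^{1+\mu}$. Admissibility is an open
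condition, since the increments of any element of $\cZ^s$ are bounded by its
norm times the right side of~\eqref{chord}.

Let $\cY^r$ be the space of real even functions in $\R+m^\rho H^r$. For
admissible $w$ with $\nu<\pi/4$,
\begin{equation}\label{trig}
\cos2\theta,\ \cos4\theta\in\cY^s,\qquad \ve^{-1/2}\sin2\theta\in\cM^s,\qquad
1-\frac{\cos(2\Im w)}{\cos2\nu}\in m^\rho H^{s+1},
\end{equation}
with smooth dependence on $w$. For a corner this is clear, as $\rho=\lambda$.
For a cusp, use $\sin\theta\in m^\lambda H^s$, $\Im w\in m^\lambda H^{s+1}$ and
$2\lambda>\rho$.

\subsection{Equations on the interface}

Let $\cO$ be the algebra of symmetric traces of functions that are holomorphic
in $\Omega$, continuous on $\overline\Omega\setminus\{0\}$, and of at most
polynomial growth at $0$. We use the same letter for a trace and its extension.
For a moving curve, put
\[
V=\bar z_t,\qquad F=V_\al/z_\al,\qquad
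\Phi=Fe^{2i\theta}=V_\al/\bar z_\al=\ell_t-i\theta_t .
\]
A \emph{solution} is a family of admissible curves $z\in C^2([0,T];H^1)$, with
$F$ bounded in $\cM^s$, such that
\begin{equation}\label{eq}
V\in\cO,\qquad\Re(V_tz_\al)=0 .
\end{equation}
This is equivalent to \eqref{euler}. Indeed, for $p$ off the curve $\zeta$,
integration by parts gives
\begin{equation}\label{dt}
\frac d{dt}\int\frac{V\,d\zeta}{\zeta-p}=\int\frac{G\,d\zeta}{\zeta-p},\qquad
G=V_t-\bar VF .
\end{equation}
So $V\in\cO$ implies that $G\in\cO$, and the extension of $G$ is $\pa_t\bar v$.
The momentum equation $G+\bar VF=-2\pa_zP$ then holds with
\begin{equation}\label{P}
P=-\tfrac12|V|^2-\Re\int_0^zG\,dz,
\end{equation}
and on $\Gamma$ we have $\pa_\al P=-\Re(V_tz_\al)$.

For a solution, $V_t=ia\bar z_\al$ with $a$ real, and $\sigma=a|z_\al|$. We also
record the identities
\begin{equation}\label{qt}
\pa_t\Re\Phi=\Re\frac{V_{t\al}}{\bar z_\al}-\Re\Phi^2,\qquad
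\Re\frac{(ia\bar z_\al)_\al}{\bar z_\al}=a\kappa ,
\end{equation}
which hold for any moving curve and any real function $a$.

\section{Singular integrals on domains with cusps and corners}\label{S.sing}

In this section $s>1$. We use the Cauchy integral of the curve $\zeta$,
\[
\cC f(\al)=\frac{f(\al)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int
\frac{f(\beta)\zeta'(\beta)}{\zeta(\beta)-\zeta(\al)}\,d\beta .
\]
Integration by parts gives
\begin{equation}\label{DC}
\pa_\al\,\cC=\zeta'\,\cC\,(\zeta')^{-1}\pa_\al .
\end{equation}

\begin{lemma}\label{L.C}
The operators
\[
\cC:H^r\to H^r\quad(0\le r\le s+1),\qquad
\ve^{1/2}(\cC-\Pi):H^r\to H^{r+1/2}\quad(0\le r\le s+\tfrac12)
\]
are bounded, and they are smooth functions of the admissible $w\in\cZ^s$.
\end{lemma}

\begin{proof}
We prove the bounds uniformly for $w$ in a small ball, centered at an admissible
point, of the complexification of $\cZ^s$. There $w$ is no longer symmetric, but
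\eqref{chord} holds, and $y=(w-Jw)/2i$ satisfies $\Re y\sim|y|\sim\ve$ on
$I=(1,\infty)$. The pairing of either operator with two test functions is
holomorphic in $w$. Uniform bounds therefore give holomorphy in operator norm.

\emph{Step 1: the $L^2$ bound.} Call $I\times(-I)$ and $(-I)\times I$ the
\emph{opposite blocks}, and let $\mathsf k$ be the kernel of $\cC-\Pi$. Off the
opposite blocks,
\[
|\mathsf k(\al,\beta)|\lesssim e^{-\lambda\min\{|\al|,|\beta|\}}
\min\{|\al-\beta|^{\vartheta-1},|\al-\beta|^{-1}\},
\]
which is square integrable.

Now let $\al,\beta\in I$. Put $Y=\nu$ for a corner and $Y=y$ for a cusp. The even
part of $\zeta$ has derivative $-1+O(m^\lambda)$ on $I$. With \eqref{chord}, this
gives
\[
\frac1{2\pi i}\frac{\zeta'(-\beta)}{\zeta(-\beta)-\zeta(\al)}
=\frac1{2\pi}\frac1{Y(\al)+Y(\beta)+i(\al-\beta)}
+O\Big(\frac{e^{-\lambda\min\{\al,\beta\}}}{|\al-\beta|+\ve(\al)}\Big).
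\]
The error is square integrable, because $\int m^{2\lambda}/\ve<\infty$. The main
term is the kernel of $E_YE_{\bar Y}^*$, where
\[
E_Yg(\al)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\xi(Y(\al)+i\al)}g(\xi)\,d\xi .
\]
This is the value of a Hardy class function of the lower half-plane at
$\al-iY(\al)$, a point in a fixed cone with vertex $\al$. By the
Hardy--Littlewood maximal theorem, $E_Y:L^2(0,\infty)\to L^2(I)$ is bounded. The
other block is the same by reflection. So $\cC$ is bounded on $L^2$ and, modulo
Hilbert--Schmidt operators,
\begin{equation}\label{model}
\cC=\Pi\ \text{ off the opposite blocks},\qquad
\cC=E_YE_{\bar Y}^*J\ \text{ on }I\times(-I).
\end{equation}

\emph{Step 2: half a derivative.} We have
\[
2\pi i\,\pa_\al\mathsf k=\frac{\zeta'(\al)\zeta'(\beta)}
{(\zeta(\beta)-\zeta(\al))^2}-\frac1{(\beta-\al)^2}.
\]
For $|\al-\beta|\le2$ this gives
$|\pa_\al\mathsf k|\lesssim|\al-\beta|^{\vartheta-2}$. Cut $\mathsf k$ smoothly
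into pieces supported where $|\al-\beta|\sim2^{-j}$, $j\ge0$, and a remainder. By
Schur's test, the $j$th piece maps $L^2$ to $L^2$ with norm
$O(2^{-j\vartheta})$, and to $H^1$ with norm $O(2^{j(1-\vartheta)})$. Its norms
into $H^{1/2}$ are thus summable.

The remainder $T$ is bounded on $L^2$ by Step 1. So is $\ve\pa_\al T$, by Schur's
test, since its kernel is at most a constant times
\[
\langle\al-\beta\rangle^{-2}+\ve(\al)\,(|\al+\beta|+\ve(\al))^{-2}.
\]
Finally, $\|\ve^{1/2}g\|_{1/2}\lesssim\|g\|_0+\|\ve g'\|_0$, as one sees by
applying $\|g\|_{1/2}^2\le\|g\|_0\|g\|_1$ to a partition into unit intervals.
This proves the second bound for $r=0$.

\emph{Step 3: higher regularity.} By \eqref{DC},
\[
\pa_\al(\cC-\Pi)=\big(\zeta'(\cC-\Pi)+[\zeta',\Pi]\big)(\zeta')^{-1}\pa_\al .
\]
This identity, \eqref{DC} and Lemma~\ref{L.comm} carry each bound from $r$ to
$r+1$ within the stated ranges. Interpolation between $r=0$ and $r=1$ starts the
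induction.
\end{proof}

For $f\in H^r$ with $r>\frac12$, the Plemelj--Privalov theorem~\cite{Mu}, applied
to each side of the strip, shows that $\cC f$ is the trace of a bounded
holomorphic function in $\log\Omega$. Conversely, Cauchy's formula reproduces a
bounded holomorphic function with continuous trace in $L^2$. So $\cC$ is a
projection, and it preserves symmetry. We set
\[
\cH^r=\{f\in H^r:\ f\text{ symmetric},\ \cC f=f\},\qquad
\cH^r_\gamma=z^\gamma\cH^r .
\]
By the Phragm\'en--Lindel\"of principle in the half-strip,
$\cH^r_\gamma=\cO\cap m^\gamma H^r$ for $\frac12<r\le s+1$. By \eqref{DC},
$(\zeta')^{-1}\pa_\al$ maps $\cH^r_\gamma$ to $\cH^{r-1}_\gamma$ when $r\ge1$.

The next result collects the boundary value problems we need. It is proved in
Section~\ref{S.inv}.

\begin{proposition}\label{P.inv}
Let $w\in\cZ^s$ be admissible, $0\le r\le s$ and $\gamma>0$.
\begin{enumerate}
\item[(a)] Suppose $(2+\rho)\nu<\pi/2$. There is a finite-dimensional space
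$\cN\subset C_c^\infty$, independent of $r$, such that
$(F,n)\mapsto\Re(Fe^{2i\theta})+n$ is an isomorphism
$(\R+\cH^r_\rho)\times\cN\to\cY^r$. Moreover, if $F\in\cO$, $F=O(m^{-1/2})$ and
$\Re(Fe^{2i\theta})\in\cY^s$, then $F\in\R+\cH^s_\rho$.
\item[(b)] If $\gamma\nu<\pi/2$, then $f\mapsto\Re(f\zeta')$ is an isomorphism
from $\cH^r_\gamma$ onto the real odd functions in $m^\gamma H^r$.
\item[(c)] If $\mu=0$ and $\gamma\nu\notin\pi\mathbb Z$, then
$f\mapsto\Im(f\zeta'/|\zeta'|)$ maps $\cH^r_\gamma$ injectively into the real
even functions in $m^\gamma H^r$, with closed range of codimension at most
$1+\lfloor\gamma\nu/\pi\rfloor$. If $\kappa\in m^\lambda H^{s-1/2}$, this holds
for $r\le s+\frac12$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{R.pert}
For $w$ near $w^0$ the projections $\cC_w$ and $\cC_{w^0}$ are close in norm, so
$\cC_w$ maps $\cH^r(w^0)$ isomorphically onto $\cH^r(w)$. Composing with this map
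puts the operators above on fixed spaces. An isomorphism at $w^0$ therefore
persists nearby, with the same $\cN$, and its inverse is as regular in parameters
as the operator itself.
\end{remark}

\section{The local existence theorem}\label{S.exist}

We write $b$ for the value of $F$ at the tip.

\begin{theorem}\label{T.main}
Let $s>\frac32$. Let $w^0\in\cZ^s$ be admissible, with $(2+\rho)\nu<\pi/2$ and
$\kappa^0\in m^\lambda H^{s-1/2}$. Let $F^0\in\R+\cH^s_\rho$ with $b\ne0$. Then,
for some $T>0$, \eqref{eq} has a unique solution with these data such that
\[
(w,F,\kappa)\in C\big([0,T];\
\cZ^s\times(\R+m^\rho H^s)\times m^\lambda H^{s-1/2}\big).
\]
It depends continuously on the data in these norms. On $[0,T]$ one has
$\sigma\sim m^{1+\mu}$ and
\begin{equation}\label{ode}
\dot\nu=-b\sin2\nu,\qquad\dot b=-\frac{b^2}{\cos2\nu}.
\end{equation}
\end{theorem}

Fix $s_0$ with $1<s_0<s-\frac12$, and a small closed ball $\cB\subset\cZ^s$ about
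$w^0$. By Remark~\ref{R.pert}, the isomorphisms (a) and (b), the latter with
$\gamma=2+\rho$, persist on $\cB$ for $r=0,s_0,s$. Thus a pair
$(w,q)\in\cB\times\cY^s$ determines $F\in\R+\cH^s_\rho$ and $n\in\cN$ through
\[
q=\Re\Phi+n,\qquad\Phi=Fe^{2i\theta}.
\]
We define $V=\int_0^zF\,dz$. By Cauchy's theorem,
$\int_\R(F-b)z_\al\,d\al=0$. Integrating from the nearer end of $\R$, we find
\begin{equation}\label{V}
V\in bz+m^{1+\rho}H^{s+1},\qquad
\bar V/z=\overline{(V/z)}\,e^{\bar w-w}\in\cZ^s .
\end{equation}

We call a function of $(w,q)$ \emph{regular} if it is a polynomial in $q$ whose
coefficients are smooth in $w$ near $w^0$, and if this remains true with $s_0$ in
place of $s$ in all the spaces. Thus $F$, $n$ and $\bar V/z$ are regular. We
shrink $\cB$ so that the finitely many regular maps below are bounded and
Lipschitz, at both levels, when $w\in\cB$ and $q$ is bounded.

\subsection{The pressure}

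\begin{lemma}\label{L.a}
There is a unique real function $a$ such that $W=ia\bar z_\al$ is bounded and
$W-\bar VF\in\cO$. It satisfies
\begin{equation}\label{W}
W\in W_0+m^{1+\rho}H^s,\qquad W_0=b^2\Big(\bar z-\frac z{\cos2\nu}\Big).
\end{equation}
The maps $A=\ve^{-1/2}a\in\cM^s$ and $\fa=a/\ve\in L^\infty$ are regular.
Moreover, $\inf\fa>0$ if and only if $b\ne0$.
\end{lemma}

\begin{proof}
The difference of two candidates for $W$ is a bounded element of $\cO$ whose
primitive has constant real part on $\Gamma$, so it vanishes. For existence, try
\[
W=W_0+(\bar VF-b^2\bar z)+f/z,\qquad f\in\cH^s_{2+\rho}.
\]
Then $W-\bar VF\in\cO$, and we need $\Re(Wz_\al)=0$. The bracket lies in
$m^{1+\rho}H^s$ by \eqref{V}. By \eqref{trig},
\[
\Re(W_0z_\al)=\frac{b^2}2\,\pa_\al\Big[|z|^2\Big(1-\frac{\cos(2\Im w)}
{\cos2\nu}\Big)\Big]\in m^{2+\rho}H^s .
\]
So we must prescribe $\Re(f\zeta')$ to be a given odd function in
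$m^{2+\rho}H^s$. Proposition~\ref{P.inv}(b) provides $f$, and $f$ is regular.

Now $a\in\Im(W_0/\bar z_\al)+m^\rho H^s$, and the error is $o(\ve)$ at infinity
because $\rho>\mu$. For a corner, the main term is in $\cM^s$ and tends to
$b^2\tan2\nu$. For a cusp it equals $-2b^2\,\Im z\,\Re(1/z_\al)$. This lies in
$m^\lambda H^s\cap\ve L^\infty$ and is asymptotic to $2b^2|\Im w|$. Hence $A$ and
$\fa$ are regular, and $\fa$ is bounded below near the tip exactly when $b\ne0$.

It remains to see that $a>0$ everywhere if $b\ne0$. The function \eqref{P}, with
$G=W-\bar VF$, vanishes on $\Gamma$ and satisfies $-\Delta P=2|F|^2\not\equiv0$.
As $\Gamma\setminus\{0\}$ is $C^2$, Hopf's lemma gives $a|z_\al|=-\pa_nP>0$.
\end{proof}

\subsection{The reduced system}

Write $q=q_\infty+m^\rho Q$, with $q_\infty\in\R$ and $Q\in H^s$.

\begin{lemma}\label{L.K}
There are regular maps $h\in H^{s-1/2}$ and $L$, where $L$ is an operator bounded
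on $H^{s-1/2}$ and on $L^2$, with the following property. If $w_t=\bar V/z$, then
$K=m^{-\lambda}\kappa$ satisfies
\[
K_t=-\ve^{1/2}\Lambda Q+LK+h .
\]
\end{lemma}

\begin{proof}
Let $g=m^{-\rho}F_\al e^{2i\theta}$, so that $\Phi_\al=m^\rho g+2i\kappa\Phi$.
Since $\theta_t=-\Im\Phi$ and $\Re\Phi=q-n$,
\[
K_t=-\ve^{1/2}\Im g-2K\Re\Phi,\qquad
\Re g=m^{-\rho}(q-n)_\al+2\ve^{-1/2}K\Im\Phi .
\]
Writing $\Im g=\Hi\Re g+2\Im\,(1-\Pi)g$, we obtain the equation with
\begin{align*}
LK&=-2\ve^{1/2}\Hi\big(\ve^{-1/2}K\Im\Phi\big)-2K\Re\Phi,\\
h&=\ve^{1/2}\big[\Lambda Q-\Hi\big(m^{-\rho}(q-n)_\al\big)\big]
-2\ve^{1/2}\Im\,(1-\Pi)g .
\end{align*}
By \eqref{trig}, $\Re\Phi$ and $\ve^{-1/2}\Im\Phi$ are regular with values in
$\cM^s$, which settles $L$. The bracket is in $H^s$, because
$m^{-\rho}q_\al=Q_\al-\rho Q\tanh\al$ and $\Lambda-\Hi\pa_\al$ is bounded.
Finally, $g=\tau f$ with $\tau=e^{\rho w+2i\theta}\zeta'\in\cM^s$ and
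$f=z^{-\rho}F_\al/\zeta'\in\cH^{s-1}$. Since $f=\cC f$,
\[
\ve^{1/2}(1-\Pi)g=\ve^{1/2}[\tau,\Pi]f+\tau\,\ve^{1/2}(\cC-\Pi)f .
\]
This is regular with values in $H^{s-1/2}$, by Lemmas~\ref{L.comm} and~\ref{L.C}.
\end{proof}

We now treat $K$ as an independent real even unknown. Guided by \eqref{qt}, we
solve
\begin{equation}\label{sys}
w_t=\bar V/z,\qquad q_t=am^\lambda K-\Re\Phi^2,\qquad
K_t=-\ve^{1/2}\Lambda Q+LK+h
\end{equation}
for $u=(w,q,K)$ in $\cX^s=\cZ^s\times\cY^s\times H^{s-1/2}$. By \eqref{trig},
$\Re\Phi^2\in\cY^s$ is regular. So $w$ and $q_\infty$ obey equations with no loss
of derivatives, while $U=(Q,K)\in X^s=H^s\times H^{s-1/2}$ obeys
\[
U_t=\cA U+\cF(u),\qquad \cA U=(AK,\,-\ve^{1/2}\Lambda Q).
\]
Here $\cF:\cX^r\to X^r$ is bounded and Lipschitz on bounded sets with $w\in\cB$,
for $r=s_0,s$.

\subsection{The a priori energy estimate}

Fix a real even $\chi\in C_c^\infty$ equal to $1$ near $0$. For $0\le\delta\le1$
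let $M_\delta$ be the multiplier with symbol $\chi(\delta\xi)$, and set
\[
\cA_\delta U=\big(M_\delta(AK),\,-\ve^{1/2}\Lambda M_\delta Q\big).
\]
Thus $\cA_0=\cA$.

\begin{lemma}\label{L.energy}
Suppose that $A=\ve^{1/2}\fa$ is bounded in $\cM^s$, that $\inf\fa>0$, and that
$\fa$ is Lipschitz in time with values in $L^\infty$. Let $r\in\{s_0,s\}$. If
$U\in L^\infty_tX^r$ solves $U_t=\cA_\delta U+\cF$ with $\cF\in L^1_tX^r$, then
$U\in C_tX^r$ and
\[
\|U(t)\|_{X^r}\le C_0e^{Ct}\Big(\|U(0)\|_{X^r}+\int_0^t\|\cF\|_{X^r}\Big).
\]
The constants do not depend on $\delta$, and $C_0$ depends only on $\sup\fa$ and
$\inf\fa$.
\end{lemma}

\begin{proof}
Use the energy $\|Q\|_r^2+\int\fa\,|\Lambda^{r-1/2}K|^2$. In the associated inner
product, the two leading terms of $(\cA_\delta U,U)$ cancel, because
$A=\ve^{1/2}\fa$. What remains is
\[
\big\langle\Lambda^{1/2}[\Lambda^{r-1/2},A]K,\ \Lambda^rM_\delta Q\big\rangle
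-\big\langle[\Lambda^{r-1/2},\ve^{1/2}]\Lambda M_\delta Q,\
\fa\Lambda^{r-1/2}K\big\rangle .
\]
This is $O(\|U\|_{X^r}^2)$ by Lemma~\ref{L.comm}, and so is the contribution of
the time dependence of $\fa$. This proves the estimate if $\delta>0$ or if $U$ is
smooth in $\al$.

If $\delta=0$, then $M_\eta U$ solves the same equation with source
$M_\eta\cF+[M_\eta,\cA]U$. By Lemma~\ref{L.comm}, $[M_\eta,\cA]$ is uniformly
bounded on $X^r$, so by density it tends strongly to zero as $\eta\to0$. The
sources therefore converge to $\cF$ in $L^1_tX^r$. Applying the estimate to
differences shows that $M_\eta U$ converges in $C_tX^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.main}}

\emph{Step 1: regularization.} Replace $\cA$ by $\cA_\delta$, $\delta>0$. Then
\eqref{sys} is an ordinary differential equation in $\cX^s$, which we solve with
$u(0)=(w^0,\Re\Phi^0,m^{-\lambda}\kappa^0)$. By Lemma~\ref{L.a}, $\inf\fa^0>0$.
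Let $C_0$ be the constant of Lemma~\ref{L.energy} for
$\frac12\fa^0\le\fa\le2\fa^0$, and consider the conditions
\[
w\in\cB,\qquad|q_\infty-q_\infty^0|\le1,\qquad
\|U\|_{X^s}\le2C_0\|U(0)\|_{X^s}+1,\qquad\tfrac12\fa^0\le\fa\le2\fa^0 .
\]
While they hold, $w_t$ is bounded in $\cZ^s$ and $q_t$ in $\cY^{s-1/2}$. Since
$\fa$ is a Lipschitz function of $(w,q)$ at the level $s_0$, it is Lipschitz in
time with values in $L^\infty$. Lemma~\ref{L.energy} then shows that all four
conditions hold strictly up to a time $T>0$ independent of $\delta$. The same $T$
works for all nearby data.

\emph{Step 2: the limit.} Let $u,u'$ be solutions bounded in $\cX^s$, with
parameters $\delta\ge\delta'\ge0$. Apart from $\cF(u)-\cF(u')$, the source in the
equation for $U-U'$ is
\[
\big(M_\delta((A-A')K'),\,0\big)+(\cA'_\delta-\cA'_{\delta'})U' .
\]
As $K'$ is bounded in $H^{s_0}$, the first term is $O(\|u-u'\|_{\cX^{s_0}})$ in
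$X^{s_0}$. The second is $O(\delta^{s-1/2-s_0})$. By Lemma~\ref{L.energy} and
Gronwall's inequality,
\begin{equation}\label{diff}
\sup_{t\le T}\|u-u'\|_{\cX^{s_0}}\lesssim
\|u(0)-u'(0)\|_{\cX^{s_0}}+\delta^{s-1/2-s_0}.
\end{equation}
So the approximations converge to a solution $u$ of \eqref{sys}. It is bounded in
$\cX^s$, and $w$, $q_\infty$, $\fa$ are Lipschitz in time in $\cZ^s$, $\R$,
$L^\infty$. By Lemma~\ref{L.energy}, $u\in C([0,T];\cX^s)$.

\emph{Step 3: return to the Euler equations.} By Lemma~\ref{L.K},
$d=K-m^{-\lambda}\kappa$ solves $d_t=Ld$ in $L^2$ with $d(0)=0$. So $d=0$.

Next, $(w,q)$, and hence $F$, is $C^1$ in time at the level $s_0$. By \eqref{dt}
and Lemma~\ref{L.a}, $R=V_t-W$ belongs to $\cO$. Differentiating \eqref{V} gives
\begin{equation}\label{Vt}
V_t\in\dot bz+b^2\bar z+m^{1+\rho}H^1 .
\end{equation}
With \eqref{W}, this shows that $R\in\R z+\cH^1_{1+\rho}$, so
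$R_\al/z_\al\in\R+\cH^0_\rho$. Comparing \eqref{qt} with the equation for
$q=\Re\Phi+n$, we get
\[
\Re\big(e^{2i\theta}R_\al/z_\al\big)+\dot n=0 .
\]
By Proposition~\ref{P.inv}(a), $R_\al=0$ and $\dot n=0$. Hence $V_t=W$, which is
\eqref{eq}, and $\sigma=\ve\fa|z_\al|\sim m^{1+\mu}$. The first equation in
\eqref{ode} is the limit of $\Im w_t=\Im(\bar V/z)$ as $\al\to\infty$. The second
follows from \eqref{W} and \eqref{Vt}.

\emph{Step 4: uniqueness.} For any solution in the stated class, \eqref{dt} and
the uniqueness in Lemma~\ref{L.a} give $V_t=W$ while $w\in\cB$. By \eqref{qt} and
Lemma~\ref{L.K}, $(w,\Re\Phi,m^{-\lambda}\kappa)$ then solves \eqref{sys}. By
\eqref{diff} it agrees with $u$ for a short time. The argument can be restarted
at any later time, so the two agree on $[0,T]$.

\emph{Step 5: continuous dependence.} Let $u_j(0)\to u(0)$ in $\cX^s$. By
\eqref{diff}, $u_j\to u$ in $C_t\cX^{s_0}$. The difference $U_j-M_\eta U$ solves
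the linear system with operator $\cA(u_j)$ and source
\[
\big(\cF(u_j)-\cF(u)\big)+\big((A_j-A)M_\eta K,\,0\big)
+\big((1-M_\eta)\cF(u)-[M_\eta,\cA]U\big).
\]
The last term is independent of $j$ and tends to zero in $L^1_tX^s$ as
$\eta\to0$. By the tame product estimate, the first two are bounded in $X^s$ by
$C\|u_j-u\|_{\cX^s}+C_\eta\|u_j-u\|_{\cX^{s_0}}$. Apply Lemma~\ref{L.energy} and
Gronwall's inequality, and let $j\to\infty$ and then $\eta\to0$. This gives
$u_j\to u$ in $C_t\cX^s$. \qed

\section{The local existence theorem in the vorticity formulation}\label{S.vort}

Now let $\overline\Omega\setminus\{0\}$ lie in the open right half-plane. Given a
real odd density $\omega$ on $\Gamma$, extended to $-\Gamma$ by
$\omega(-z)=\omega(z)$, put
\[
\cV(z)=\frac1{2\pi i}\int_{\Gamma\cup-\Gamma}\frac{\omega(x)}{z-x}\,|dx| .
\]
Its exterior trace minus its interior trace is $\omega e^{-i\theta}$. The system
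solved in~\cite{CEG} says that the interior trace is $\bar z_t$ and that $z_{tt}$
is normal to $\Gamma$. In other words, it is \eqref{eq} with $V=\cV|_\Omega$.

We translate the spaces of \cite{CEG}. Their label on $\Gamma$ runs over an
interval of length $\pi$, and we write it as $\pm\arcsin\tanh\al$. Then their
weight is comparable to $m$, their $\log|z_\al|$ is $\ell$, and their $\varphi_s$
is $q=\Re\Phi$. A dyadic partition at the tip becomes a partition of $\R$ into
unit intervals, so their $\mathcal L^r_{2,\gamma}(m)$ is $m^{r-\gamma-1/2}H^r$.
(For half-integer $r$, Schur's test bounds the interactions between distant
pieces by the lower order norm.) By Hardy's inequality, their $H^r_\gamma(m)$
adds Taylor polynomials at the tip. For a cusp these polynomials match across the
tip, so the even functions $\ell$ and $q$ have no linear term.

Put $\lambda=\frac12-\beta$. Their restrictions on $(\beta,\mu)$ imply
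\eqref{cases}. For an integer $k\ge2$, their conditions become the following: the
curve is embedded,
\begin{equation}\label{class}
\kappa\in m^\lambda H^k,\qquad q\in\cY^{k+1/2},\qquad
\omega\in\R\,m\tanh\al+m^{1+\lambda}H^{k+1},
\end{equation}
and in addition:
\begin{itemize}
\item For a corner, $\ell\in\cY^k$, $\omega\in m^{1+\lambda}H^{k+1}$, $b\ne0$,
$\nu>0$, $(2+\lambda)\nu<\frac\pi2$ and $(2+\lambda)(\frac\pi2-\nu)<\pi$.
\item For a cusp, $\ell\in\cY^{k+1/2}$, $|\sin\theta|\sim\ve$ near the tip,
$\pa_\al^j\theta=O(\ve)$ for $1\le j\le k-1$, and $\sigma\gtrsim m^{1+\mu}$.
\end{itemize}
Here the half derivative is placed as in Remark~\ref{R.half}. We have dropped two
hypotheses of~\cite{CEG} that we do not need: a non-resonance condition on the
angle, and faster decay of the initial vorticity for a cusp.

\begin{theorem}\label{T.vort}
Let $(z^0,\omega^0)$ satisfy these conditions. For some $T>0$ there is a solution
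$(z,\omega)$ with these data which satisfies them for all $t\in[0,T]$. The
functions $\theta,\ell,q,\omega$ are continuous in time in the spaces above, and
$C^1$ in time in the spaces with $k-1$ in place of $k$. In fact $\omega$ is $C^1$
with values in $\R\,m\tanh\al+m^{1+\lambda}H^{k+1/2}$.
\end{theorem}

\begin{proof}
Let $s=k+\frac12$.

\emph{Step 1: the data.} For a corner, relabel the initial curve so that $\ell^0$
is constant. This change of variable is time independent and preserves
$m^\gamma H^r$ for $0\le r\le k+1$. In both cases, integrating
$z_\al=me^{\ell+i\theta}$ from the tip shows that $w^0\in\cZ^s$ is admissible.

The density $\omega e^{-i\theta}$ is Lipschitz and vanishes at the tip. So the odd
function $\cV$ is continuous at $0$ and vanishes there. Integration by parts gives
\begin{equation}\label{BS}
F(z)=\frac1{\pi i}\int_\Gamma\frac{x\,g(x)}{z^2-x^2}\,dx,\qquad
g=\frac{\pa_\al(\omega e^{-i\theta})}{z_\al}.
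\end{equation}
The function $g$ is H\"older continuous up to the tip on each side of $\Gamma$.
Hence $F^0\in\cO$ grows at most logarithmically~\cite{Mu}, and
Proposition~\ref{P.inv}(a) gives $F^0\in\R+\cH^s_\rho$. For a cusp, $b\ne0$ by
Lemma~\ref{L.a}. So Theorem~\ref{T.main} applies.

\emph{Step 2: the interface.} The claims about $\theta$, $\ell$ and $q$ follow
from Theorem~\ref{T.main}, \eqref{sys} and $\ell_t-i\theta_t=\Phi$. The conditions
on $\nu$ and $b$ are open. Near the tip of a cusp,
$\theta_t\in-b\sin2\theta+m^\rho H^s$, and hence
\[
\tan\theta(t)\in e^{-2\int_0^tb}\,\tan\theta^0+m^\rho H^s .
\]
Since $\rho>\mu$ and $H^s\subset W^{k-1,\infty}$, the pointwise conditions on
$\theta$ persist.

\emph{Step 3: the vorticity.} We look for an odd, symmetric, holomorphic function
$V^e$ outside the two drops, vanishing at infinity, with
\begin{equation}\label{ext}
\Im(V^ee^{i\theta})=\Im(Ve^{i\theta})\quad\text{on }\Gamma .
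\end{equation}
Fix a real $p\in\Omega(t)$ and let $\tilde z^2=z^2/(z^2-p^2)$. The exterior
region, taken modulo $z\mapsto-z$, is mapped conformally by $\tilde z$ onto a drop
in the right half-plane. Its boundary $\al\mapsto\tilde z(z(-\al))$ is admissible
with $\mu=0$ and half-angle $\tilde\nu=\frac\pi2-\nu$, and its tangent angle is as
regular as $\theta$.

Each $f$ in the class $\cO$ of this drop defines a candidate by
$V^e\,dz=f\,d\log\tilde z$. The choice $f=-p^2\tilde z^2$ gives
$Z=z(1-z^2/p^2)^{-2}=z+O(z^3)$. We seek $V^e-bZ$ with
$f\in\cH^{s+1/2}_{2+\lambda}$. By \eqref{V}, the required datum
$\Im((V-bZ)e^{i\theta})$ lies in
\[
\mathcal D=\Big\{\phi\in m^{1+\lambda}H^{s+1/2}\text{ real and even}:\
\int_\Gamma\phi\,|dz|=0\Big\}.
\]
By Cauchy's theorem, the data of all these $f$ also lie in $\mathcal D$, which
has codimension one. We apply Proposition~\ref{P.inv}(c) with $\gamma=2+\lambda$.
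\begin{itemize}
\item For a corner, $\gamma\tilde\nu<\pi$, so the range is exactly $\mathcal D$.
\item For a cusp, $\pi<\gamma\tilde\nu<2\pi$, so the range has codimension at most
one in $\mathcal D$. In this case $\Im(Ze^{i\theta})\in\mathcal D$, and it is not
in the range, by injectivity for $\gamma=1$. Allowing a multiple of $Z$ therefore
gives an isomorphism onto $\mathcal D$.
\end{itemize}
This solves \eqref{ext}, and $\omega=(V^e-V)e^{i\theta}$ is real, odd and in the
required space.

Adjoin one bump function to remove the constraint in $\mathcal D$, and use
Remark~\ref{R.pert}. The operator and the datum are continuous in time at order
$s+\frac12$. They are $C^1$ at order $s$, because $w\in C^1_t\cZ^s$ and $V_t=W$.
Hence the same holds for $\omega$.

The function equal to $V$ in $\Omega$, to $-V(-z)$ in $-\Omega$ and to $V^e$
outside is bounded, vanishes at infinity and has the same jump as $\cV$. So it
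equals $\cV$. At $t=0$, the exterior field of $\omega^0$ also solves \eqref{ext}.
Its difference with $V^e$ has a bounded primitive with constant imaginary part on
the boundary, so it vanishes. Thus $\omega(0)=\omega^0$.
\end{proof}

\begin{remark}\label{R.printed}
The printed hypotheses of \cite[Theorem 5.2]{CEG} omit the condition on $q$ in
\eqref{class}, although the energy used there requires it. They still imply
$q\in\cY^k$. Indeed, $g\in m^\lambda H^k$, and \eqref{BS} gives
\[
F(z(\al))-b=\frac1{\pi i}\int\frac{g(\beta)\zeta'(\beta)\,d\beta}
{1-e^{2(\zeta(\beta)-\zeta(\al))}}
\]
as a limit from inside. After conjugation by $m^\lambda$, the kernel is a
truncated Hilbert kernel plus
$O(|\al-\beta|^{\vartheta-1}1_{|\al-\beta|<1}+e^{-c||\al|-|\beta||})$. So the
operator is bounded on $m^\lambda L^2$. It commutes with $(\zeta')^{-1}\pa_\al$,
so it is bounded on $m^\lambda H^k$. The proof above then applies with $s=k$, and
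gives a solution with $\theta$ and $\omega$ of order $k+\frac12$.
\end{remark}

\section{The inverse operators}\label{S.inv}

We prove Proposition~\ref{P.inv}. Twice we use the following fact.
\begin{itemize}
\item[$(*)$] Let $T:X\to Y$ and its restriction $X_1\to Y_1$ be Fredholm with the
same index, with $Y_1$ dense in $Y$. Then $Tx\in Y_1$ implies $x\in X_1$.
\end{itemize}
Indeed, the map between the kernels is injective and the map between the cokernels
is onto. Equality of the indices forces both to be bijective.

Let $s\le s'\le s+\frac12$. An invertible $\tau\in\cM^{s'}$ is
\emph{nondegenerate} if $J\tau=\epsilon\bar\tau$ with $\epsilon=\pm1$, and if
$\tau_+=\tau(+\infty)$ is not purely imaginary. For a cusp we also require
$\tau_+$ to be real.

\begin{lemma}\label{L.RH}
If $\tau$ is nondegenerate, then $\cQ_\tau f=\Re(\tau f)$ is Fredholm from $\cH^0$
to the real $L^2$ functions of parity $\epsilon$. If $\cQ_\tau f\in H^r$ with
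$0\le r\le s'$, then $f\in\cH^r$.
\end{lemma}

\begin{proof}
For real $g$, let $\cK_\tau g=2\Re(\tau\cC\tau^{-1}g)-g$. This operator commutes
with $J$. Put $B_\tau=\epsilon\cK_\tau J$. We claim that $1+B_\tau$ is Fredholm of
index zero on the real space $H^r$, for $0\le r\le s'$.

\emph{The case $r=0$.} We use \eqref{model}. Off the opposite blocks,
$|\tau(\al)-\tau(\beta)|/|\al-\beta|$ is square integrable, so that part of
$\cK_\tau$ is compact. On $I\times(-I)$ we may replace $\tau$ by its limits modulo
compact operators, because the kernel of $E_YE_Y^*$ is square integrable when one
variable stays bounded. Hence, modulo compact operators, $B_\tau$ is the direct
sum of
\begin{equation}\label{B}
g\mapsto2\Re(\phi\,E_YE_Y^*g)\quad\text{on }L^2(I),\qquad
\phi=\tau_+/\bar\tau_+,
\end{equation}
and its mirror image on $-I$. The quadratic form of \eqref{B} is
$2\Re\phi\,\|E_Y^*g\|^2$. For a cusp, $\phi=1$ and the form is nonnegative. For a
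corner, $\Re\phi>-1$, and $2\|E_Y^*g\|^2\le\|g\|^2$ by Plancherel's theorem, since
$g$ is real and $Y=\nu$. In both cases $1+B_\tau$ is coercive plus compact.

\emph{From $r-1$ to $r$.} Let $1\le r\le s'$. Multiplication by $\tau'$ is compact
from $H^r$ to $H^{r-1}$. By \eqref{DC}, so is
$\pa_\al B_\tau-B_{\tau\zeta'}\pa_\al$. The operator $B_{\tau\zeta'}-B_\tau$ is
compact on $L^2$, since both terms have the same model \eqref{B}, and it is bounded
on $H^s$. By interpolation it is compact on $H^{r-1}$. Thus $[\pa_\al,B_\tau]$ is
compact from $H^r$ to $H^{r-1}$. Conjugating by the isomorphism $1+\pa_\al$ carries
the claim from $r-1$ to $r$.

\emph{The case $0<r<1$.} Add to $1+B_\tau$ a finite rank operator, built from test
functions, that makes it injective on $L^2$. The sum has index zero on $L^2$ and on
$H^1$, so it is invertible on both. By interpolation it is invertible on $H^r$.
This proves the claim.

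If $g$ has parity $\epsilon$, then $\cC\tau^{-1}g\in\cH^0$ and
$2\cQ_\tau\cC\tau^{-1}g=(1+B_\tau)g$. So the range of $\cQ_\tau$ has finite
codimension. Conversely, let $f\in\cH^0$ and write $\tau f=g+ih$, where $h$ has
parity $-\epsilon$. The imaginary part of $\tau f=\tau\cC f$ reads
\[
(1+B_\tau)h=2\Im(\tau\cC\tau^{-1}g).
\]
So the kernel of $\cQ_\tau$ is finite dimensional. By $(*)$, $g\in H^r$ implies
$h\in H^r$.
\end{proof}

By the regularity statement, it suffices to prove Proposition~\ref{P.inv} for
$r=0$. We use two classical facts about a conformal map $\varpi$ from $\Omega$ onto
the upper half-plane, chosen to send the tip to $\infty$ and the axis of symmetry to
the imaginary axis.
\begin{itemize}
\item Since $\Gamma\setminus\{0\}$ is $C^{1,\vartheta}$, $\varpi'$ extends
continuously and without zeros to it (Kellogg's theorem~\cite{Po}).
\item Since the width of $\log\Omega$ tends to $2\nu$, we have
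$|\varpi(z)|\gtrsim|z|^{-\pi/(2\nu+\delta)}$ near the tip, for every $\delta>0$
(Ahlfors' distortion theorem~\cite{Ah}).
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{P.inv}]
(a) For $-1\le\gamma\le\rho$, the function $\tau=e^{\gamma w+2i\theta}$ is
nondegenerate, because $\arg\tau_+=(2+\gamma)\nu\in[0,\frac\pi2)$. So
$F\mapsto\Re(Fe^{2i\theta})$ is Fredholm from $\cH^0_\gamma$ to the real even
functions in $m^\gamma L^2$. Its index is independent of $\gamma$, by continuity.
The constant $F=1$ is sent to $\cos2\theta\in\cY^s$, whose limit $\cos2\nu$ is not
zero. This gives the Fredholm property on $\R+\cH^0_\rho$.

For the last assertion, note that $F\in\cH^0_{-1}$. Subtract the constant that makes
$\Re(Fe^{2i\theta})$ vanish at infinity. Then apply $(*)$ with $\gamma=-1$ and
$\gamma=\rho$, followed by Lemma~\ref{L.RH}.

An element $F$ of the kernel is bounded and continuous, by regularity. Let
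$\psi=\varpi^{-1}$. The function $(F\circ\psi)\,(\psi')^2$ is purely imaginary on
$\R$. It is integrable on the half-plane, since $\int|\psi'|^2=|\Omega|$. Reflection
extends it to an integrable entire function, which must vanish. So the kernel is
trivial, and we take for $\cN$ any complement of the range spanned by test functions.

(b), (c) Take $\tau=c\,e^{\gamma w}\zeta'$, with $c=1$ in (b) and $c=-i$ in (c). The
hypotheses on $\gamma\nu$ make $\tau$ nondegenerate. In (c), dividing $\tau$ by
$|\zeta'|$ changes neither kernel nor codimension at $r=0$, and the quotient is in
$\cM^{s+1/2}$ if $\kappa\in m^\lambda H^{s-1/2}$. For $f$ in the kernel, the
primitive $\int f\,d\zeta$ is continuous on $\overline\Omega$ and has constant real
or imaginary part on $\Gamma$. So $f=0$.

Let a real $h\in L^2$ of parity $\epsilon$ annihilate the range of $\cQ_\tau$. Test it
with $\frac A{\zeta-p}+\frac{\bar A}{\zeta-\bar p}\in\cH^0$, where $A\in\mathbb C$
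and $p$ lies outside the closure of $\log\Omega$. By symmetry, this gives
$\int h\tau\,(\zeta-p)^{-1}d\al=0$. By Plemelj's formula,
$f^*=ih\tau/\zeta'\in\cH^0$. Moreover $\cQ_{\zeta'/\tau}f^*=0$, and $\zeta'/\tau$ is
nondegenerate, so $f^*\in\cH^s$.

Therefore the real function $m^{-\gamma}h=(ic)^{-1}z^{-\gamma}f^*$ is the trace of a
holomorphic function of size $O(|z|^{-\gamma})$. By reflection, the bound on $\varpi$
and Liouville's theorem, it is a real polynomial in $\varpi$ of degree at most
$2\gamma\nu/\pi$. This polynomial has the parity of $h$. In (b) it is odd and of degree
less than one, hence zero. In (c) it is even, which leaves at most
$1+\lfloor\gamma\nu/\pi\rfloor$ dimensions.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{The commutator estimate}

\begin{proof}[Proof of Lemma~\ref{L.comm}]
The part of $M$ supported in $|\xi|\le2$ maps $H^{-1/2}$ to $H^s$ and is harmless. So
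we may assume that the bound on $M'$ holds everywhere. Up to a constant, the Fourier
transform of $[M,A]f$ is
\[
\int\frac{M(\xi)-M(\eta)}{\xi-\eta}\,\widehat{A'}(\xi-\eta)\hat f(\eta)\,d\eta,
\qquad A'\in H^{s-1}.
\]
Treating $|\xi-\eta|\le\langle\eta\rangle/2$ and its complement separately, we find
\[
\langle\xi\rangle^r\Big|\frac{M(\xi)-M(\eta)}{\xi-\eta}\Big|\lesssim
\langle\xi-\eta\rangle^{-1/2}\langle\eta\rangle^{r+d-1/2}
+\langle\xi-\eta\rangle^{s-1}\langle\eta\rangle^{r+d-s}.
\]
Since $s>1$, both $\langle\cdot\rangle^{-1/2}\widehat{A'}$ and
$\langle\cdot\rangle^{r+d-s}\hat f$ are in $L^1$. Young's inequality finishes the
proof.
\end{proof}

\subsection{The extra half derivative of the vorticity}

This result is not used above. It explains Remark~\ref{R.half}.

\begin{proposition}\label{P.half}
For cusps and for corners, there are data satisfying the printed hypotheses of
\cite{CEG} whose solution does not have $(\theta,\omega)$ bounded in
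$H^{k+1}_{\rm loc}\times H^{k+3/2}_{\rm loc}$ on any interval $[0,T]$.
\end{proposition}

\begin{proof}
The solution is that of Theorem~\ref{T.main}, with $s=k+\frac12$ for a cusp and $s=k$
for a corner. Let $\chi$ be a cutoff equal to $1$ near a point $\al_0>0$. By
\eqref{BS}, $F+\cC(\chi g)$ extends holomorphically across $\Gamma$ near $z(\al_0)$.
Multiply by $z_\al e^{i\theta}$, take real parts, and use Lemmas~\ref{L.C}
and~\ref{L.comm}. If $\theta,\omega\in H^{r+1}_{\rm loc}$ and
$\ell\in H^{r+1/2}_{\rm loc}$, we get
\begin{equation}\label{loc}
2|z_\al|q+\omega_\al+\Hi(\chi\omega\kappa)\in H^{r+1/2}\quad\text{near }\al_0 .
\end{equation}

Take $\ell^0$ constant and $\omega^0$ compactly supported, with $\omega^0(\al_0)\ne0$
and $b\ne0$. Then $F^0$ is holomorphic and even near the tip.
\begin{itemize}
\item For a corner, take $\omega^0$ smooth, and $\theta^0$ in $H^{k+1}$ but not in
$H^{k+9/8}$ near $\al_0$.
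\item For a cusp, take $\theta^0$ smooth, and $\omega^0$ in $H^{k+3/2}$ but not in
$H^{k+13/8}$ near $\al_0$.
\end{itemize}
The printed hypotheses hold. By \eqref{loc} with $r=s$, $q^0\notin H^{s+1/8}$ near
$\al_0$.

Suppose the stated bound held. Then $\kappa$ would be bounded in $H^s$ near $\al_0$ for
small times. This is immediate for a corner, and follows from \eqref{loc} with $r=k$
for a cusp. After shrinking $\chi$, the equation for $q$ in \eqref{sys} would give
$\|\chi(Q(t)-Q^0)\|_s\lesssim t$. Integrating the equation for $K$ gives
$\|\int_0^t\chi Q\|_{s+1/2}\lesssim1$. Comparing $\chi Q^0$ with the time average of
$\chi Q$, its Littlewood--Paley pieces would satisfy
\[
2^{js}\|\Delta_j(\chi Q^0)\|_0\lesssim t+2^{-j/2}/t .
\]
Taking $t=2^{-j/4}$ for large $j$ gives $\chi Q^0\in H^{s+1/8}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agrawal, Rigidity of singularities of 2D gravity water waves,
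J. Differential Equations 268 (2020), 1220--1249.
\bibitem{Ah} L.V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, 1973.
\bibitem{ABZ} T. Alazard, N. Burq, C. Zuily, On the Cauchy problem for gravity water
waves, Invent. Math. 198 (2014), 71--163.
\bibitem{AM} D. Ambrose, N. Masmoudi, The zero surface tension limit of two-dimensional
water waves, Comm. Pure Appl. Math. 58 (2005), 1287--1315.
\bibitem{BS} J.L. Bona, R. Smith, The initial-value problem for the Korteweg--de Vries
equation, Philos. Trans. Roy. Soc. London A 278 (1975), 555--601.
\bibitem{CCG} A. C\'ordoba, D. C\'ordoba, F. Gancedo, Interface evolution: water waves
in 2-D, Adv. Math. 223 (2010), 120--173.
\bibitem{CEG} D. C\'ordoba, A. Enciso, N. Grubic, Local wellposedness for the free
boundary incompressible Euler equations with interfaces that exhibit cusps and corners
of nonconstant angle, arXiv:2107.09751.
\bibitem{CEG2} D. C\'ordoba, A. Enciso, N. Grubic, Finite-time singularity formation
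for angled-crested water waves, arXiv:2303.00027.
\bibitem{Ka} T. Kato, Quasi-linear equations of evolution, with applications to partial
differential equations, Lecture Notes in Math. 448, Springer, 1975, 25--70.
\bibitem{KW} R.H. Kinsey, S. Wu, A priori estimates for two-dimensional water waves with
angled crests, Camb. J. Math. 6 (2018), 93--181.
\bibitem{Ko} V.A. Kondrat'ev, Boundary value problems for elliptic equations in domains
with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{LH} M.S. Longuet-Higgins, A class of exact, time-dependent, free-surface flows,
J. Fluid Mech. 55 (1972), 529--543.
\bibitem{MS} V.G. Maz'ya, A.A. Soloviev, \emph{Boundary Integral Equations on Contours
with Peaks}, Birkh\"auser, 2010.
\bibitem{Mu} N.I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.
\bibitem{Na} V.I. Nalimov, The Cauchy--Poisson problem, Dinamika Splo\v sn. Sredy 18
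(1974), 104--210.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{W1} S. Wu, Well-posedness in Sobolev spaces of the full water wave problem in
2-D, Invent. Math. 130 (1997), 39--72.
\bibitem{W2} S. Wu, Wellposedness of the 2D full water wave equation in a regime that
allows for non-$C^1$ interfaces, Invent. Math. 217 (2019), 241--375.
\end{thebibliography}

\end{document}
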